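\documentclass[11pt,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Sharp comparison of the first Robin and Dirichlet eigenvalues of nonlinear elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.}
Let $\lambda_1(\beta,\Omega)$ be the first Robin eigenvalue of the anisotropic $p$-Laplacian, $1<p<+\infty$, and let $\sigma(\beta)$ be the half-width of the slab that has the same eigenvalue for the same $\beta$. We prove that $\sigma$ is strictly increasing on $[0,+\infty]$ whenever $\Omega$ is bounded and mean convex. This gives the best possible lower bound for the Robin eigenvalue in terms of the Dirichlet one, and improves the bound of Della Pietra and Piscitelli in terms of the torsion function. With a weighted one-dimensional model the result holds for every bounded $C^2$ domain, and the Wulff shape is the only case of equality. Finally, we show that the monotonicity can fail for $\beta<0$.
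\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with optimal estimates, by means of a one-dimensional problem, for the eigenvalue
\begin{equation}\label{eig}
\lambda_1(\beta,\Omega)=\min_{\psi\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\ds\int_\Omega F(\nabla\psi)^p\,dx+\beta\int_{\de\Omega}|\psi|^pF(\nu_\Omega)\,d\cH^{N-1}}{\ds\int_\Omega|\psi|^p\,dx}.
\end{equation}
Here $1<p<+\infty$, $\Omega$ is a bounded domain (a connected open set) of $\R^N$, $N\ge2$, with outer normal $\nu_\Omega$, and $F$ is a smooth norm; see Section \ref{sec2} for the notation. The value $\beta=+\infty$ stands for the first Dirichlet eigenvalue $\lambda_1^D(\Omega)$. We put $p'=\frac p{p-1}$ and $\pi_p=\frac{2\pi}{p\sin(\pi/p)}$.

Let $\mu_0(\beta,s)$ be the first Robin eigenvalue of the $p$-Laplacian on an interval of length $2s$, or equivalently that of a slab with anisotropic inradius $s$. For $\beta>0$ it decreases with $s$. Della Pietra and Piscitelli \cite[Theorem 1.1]{DP} proved that, if $\Omega$ is $C^2$ with anisotropic mean curvature $\cH_F\ge0$, and $\beta>0$, then
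\begin{equation}\label{old}
\lambda_1(\beta,\Omega)\ge\mu_0(\beta,s_0),\qquad s_0=(p'M(\Omega))^{1/p'},
\end{equation}
where $M(\Omega)$ is the maximum of the Dirichlet torsion function of $\Omega$. For the Laplacian this is due to Sperb \cite{Sp}. Since $s_0$ does not exceed the inradius $R_F(\Omega)$ \cite[Theorem 1.2]{DP}, the estimate improves, for mean convex Euclidean domains, the bounds of Savo \cite{S} and of Li and Wang \cite{LW}.

In the opposite direction, Della Pietra \cite{D} obtained for convex domains the P\'olya-type inequality $\lambda_1(\beta,\Omega)\le\mu_0(\beta,|\Omega|/P_F(\Omega))$, where $P_F$ is the anisotropic perimeter. Quantitative estimates of this type for the Laplacian are in \cite{BMS}. An upper bound in terms of $\lambda_1^D(\Omega)$ and of the perimeter, and a lower bound involving an auxiliary constant, are in \cite{BD}.

We show that \eqref{old} and the inequality of \cite{D} are consequences of a single monotonicity property, which needs no sign condition on the curvature. Every bounded $C^2$ domain satisfies
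\begin{equation}\label{curv}
\cH_F\ge(N-1)\kappa\quad\text{on }\de\Omega
\end{equation}
for some $\kappa\in\R$. Set $\theta(t)=(1-\kappa t)^{N-1}$, and $T_\kappa=1/\kappa$ if $\kappa>0$, $T_\kappa=+\infty$ otherwise. For finite $s\in\,]0,T_\kappa]$ we consider the model eigenvalue used in \cite{S,LW},
\begin{equation}\label{model}
\mu_\kappa(\beta,s)=\inf_{v\in \mathrm{Lip}([0,s])\setminus\{0\}}
\frac{\int_0^s|v'|^p\theta\,dt+\beta|v(0)|^p}{\int_0^s|v|^p\theta\,dt},
\end{equation}
with the condition $v(0)=0$ when $\beta=+\infty$. We define the \emph{equivalent width} $\sigma_\kappa(\beta)=\sigma_\kappa(\beta,\Omega)$ by
\begin{equation}\label{sigma}
\mu_\kappa(\beta,\sigma_\kappa(\beta))=\lambda_1(\beta,\Omega)\quad(0<\beta\le+\infty),
\qquad
\int_0^{\sigma_\kappa(0)}\theta\,dt=\frac{|\Omega|}{P_F(\Omega)}.
\end{equation}
We will see that these equations have a unique solution. The main result is the following.

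\begin{thm}\label{main1}
Let $\Omega$ be a bounded $C^2$ domain satisfying \eqref{curv}. If $\kappa>0$ and $\Omega$ is a Wulff shape of radius $1/\kappa$, then $\sigma_\kappa\equiv1/\kappa$. In every other case $\sigma_\kappa$ is continuous and strictly increasing on $[0,+\infty]$, and $\sigma_\kappa\le R_F(\Omega)$. In particular, for $0<\beta<\gamma\le+\infty$,
\begin{equation}\label{twosided}
\mu_\kappa(\beta,\sigma_\kappa(\gamma))\le\lambda_1(\beta,\Omega)\le\mu_\kappa(\beta,\sigma_\kappa(0)),
\end{equation}
and equality holds, on either side, only for that Wulff shape.
\end{thm}

For $\kappa=0$ the equivalent width is explicit:
\begin{equation}\label{explicit}
\sigma_0(\beta)=\int_0^\beta\frac{dq}{\lambda_1(\beta,\Omega)+(p-1)|q|^{p'}},
\qquad
\sigma_0(+\infty)=s_D:=\frac{\pi_p}2\left(\frac{p-1}{\lambda_1^D(\Omega)}\right)^{1/p}.
\end{equation}
Thus, when $p=2$ and $\Omega$ is mean convex, $\lambda_1^{-1/2}\arctan(\beta\lambda_1^{-1/2})$ increases with $\beta$ from $|\Omega|/P_F(\Omega)$ to $\frac\pi2(\lambda_1^D)^{-1/2}$. The inequality between the two endpoints is that of P\'olya \cite{Po}. The choice $\gamma=+\infty$ in \eqref{twosided} gives the following improvement of \eqref{old}.

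\begin{thm}\label{main2}
Let $\Omega$ be a bounded $C^2$ domain with $\cH_F\ge0$, and let $0<\beta<+\infty$. Then
\begin{equation}\label{new}
\lambda_1(\beta,\Omega)>\mu_0(\beta,s_D)\ge\mu_0(\beta,s_0).
\end{equation}
For every $\beta$ and every prescribed value of $\lambda_1^D(\Omega)$, the number $\mu_0(\beta,s_D)$ is the infimum of $\lambda_1(\beta,\Omega)$ in this class of domains.
\end{thm}

The gain can be arbitrarily large. For the Laplacian on the unit ball, $s_0=N^{-1/2}$ while $s_D\sim\pi/N$ as $N\to+\infty$, so the ratio of the two bounds in \eqref{new} grows like $\sqrt N/\pi$. With $\kappa=1$, the bound \eqref{twosided} is exact on the ball. The first inequality in \eqref{new}, in non-strict form, also holds for arbitrary norms and arbitrary bounded convex domains (Proposition \ref{convex}).

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main2},
\begin{equation}\label{corest}
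\lambda_1(\beta,\Omega)>(p-1)\left(\frac{\pi_p}2\right)^p\frac1{\big(s_D+\beta^{-\frac1{p-1}}\big)^p},
\end{equation}
and the coefficient $1$ of $\beta^{-\frac1{p-1}}$ cannot be lowered.
\end{cor}

In \cite[Corollary 1.3]{DP} the same estimate appears with $R_F(\Omega)\ge s_D$ in place of $s_D$, and with the coefficient $\pi_p/2>1$.

For $\beta<0$ and $\cH_F\ge0$ one has $\lambda_1(\beta,\Omega)<-(p-1)|\beta|^{p'}$ \cite[Theorems 1.4 and 3.1]{DP}. Hence the integral in \eqref{explicit} is still finite, and it is again the half-width of the slab with the same eigenvalue. For convex domains \cite{D} gives $\sigma_0(\beta)\le\sigma_0(0)$, so one may ask whether Theorem \ref{main1} extends to all real $\beta$. It does not.

\begin{thm}\label{main3}
Let $N=6$ and let $F$ be the Euclidean norm. For every $p>1$ close enough to $1$ there exist a smooth, bounded, mean convex domain $\Omega$ and a number $\beta<-1$ such that $\sigma_0(\beta,\Omega)>\sigma_0(-1,\Omega)$.
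\end{thm}

We do not know whether the monotonicity holds for $\beta<0$ when $p=2$, or when $\Omega$ is convex. Also, for $\kappa\ne0$ we make no claim of optimality in \eqref{twosided} beyond the Wulff shape.

The proof of \eqref{old} in \cite{DP} builds a supersolution by the $\mathcal P$-function method. Our argument is different: we prove a sharp bound for the boundary integral of the Robin eigenfunction, which controls the derivative of $\lambda_1$ with respect to $\beta$.

The paper is organized as follows. Section \ref{sec2} collects the notation and the geometric tools. Section \ref{sec3} studies the one-dimensional problem and constructs two auxiliary functions. These are used in Section \ref{sec4} to estimate the boundary integral. The results stated above are proved in Section \ref{sec5}.

\section{Notation and preliminaries}\label{sec2}

\subsection{The Finsler norm}
Except in Proposition \ref{convex}, we assume as in \cite{DP} that $F$ is a norm of class $C^{3,\alpha}(\R^N\setminus\{0\})$ and that the Hessian of $F^p$ is positive definite away from the origin. The dual norm $F^o$ satisfies
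\[
|\xi\cdot\eta|\le F(\xi)F^o(\eta),\qquad F^o(F_\xi(\xi))=1\quad(\xi\ne0).
\]
A Wulff shape of radius $r$ is a set $\cW_r(x_0)=\{x: F^o(x-x_0)<r\}$. The distance function $d(x)=\min_{y\in\de\Omega}F^o(x-y)$ is Lipschitz, with $F(\nabla d)=1$ a.e.\ in $\Omega$, and its maximum is the inradius $R=R_F(\Omega)$. We write
\[
dS=F(\nu_\Omega)\,d\cH^{N-1},\qquad P_F(\Omega)=\int_{\de\Omega}dS.
\]

\subsection{Anisotropic curvatures}
Let $\Omega$ be a bounded $C^2$ domain and let $n^F=F_\xi(\nu_\Omega)$. The differential of $n^F$ is diagonalizable on each tangent space. Its eigenvalues $\kappa_1^F,\dots,\kappa_{N-1}^F$ are the anisotropic principal curvatures, and $\cH_F$ is their sum. Put
\[
\Phi(y,t)=y-t\,n^F(y),\qquad J(y,t)=\prod_{i=1}^{N-1}(1-t\kappa_i^F(y)).
\]
We use the following result of Crasta and Malusa \cite[Lemma 5.4 and Theorem 7.1]{CM}; see also \cite[Section 2.2]{DP}.

\begin{thm}\label{normal}
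There is a positive function $\ell$ on $\de\Omega$ such that $d(\Phi(y,t))=t$ and $1-t\kappa_i^F(y)>0$ for $0\le t<\ell(y)$ and all $i$, and such that, for $f\in L^1(\Omega)$,
\[
\int_\Omega f\,dx=\int_{\de\Omega}\int_0^{\ell(y)}f(\Phi(y,t))J(y,t)\,dt\,dS(y).
\]
\end{thm}

Assume \eqref{curv}. Then $\ell\le T_\kappa$, and so $R\le T_\kappa$. Let
\[
h(t)=-\frac{\theta'(t)}{\theta(t)}=\frac{(N-1)\kappa}{1-\kappa t}.
\]
For $t>0$ the function $x\mapsto x/(1-tx)$ is strictly increasing and strictly convex on $x<1/t$. By Jensen's inequality, for $0<t<\ell(y)$,
\begin{equation}\label{Theta}
\Theta(y,t):=-\frac{\de_tJ}{J}-h(t)=\sum_{i=1}^{N-1}\frac{\kappa_i^F(y)}{1-t\kappa_i^F(y)}-h(t)\ge0,
\end{equation}
with equality only if $\kappa_i^F(y)=\kappa$ for all $i$. Through $\Phi$ we regard $\Theta$ as a function defined a.e.\ in $\Omega$. We include a proof of the following standard rigidity statement.

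\begin{prop}\label{rigid}
Assume \eqref{curv}. If $R=T_\kappa$, or if $\kappa_i^F\equiv\kappa$ for all $i$, then $\kappa>0$ and $\Omega$ is a Wulff shape of radius $1/\kappa$.
\end{prop}

\begin{proof}
In the first case $\kappa>0$, and some $\cW=\cW_{1/\kappa}(x_0)\subset\Omega$ touches $\de\Omega$. Near a contact point the two boundaries are ordered $C^2$ graphs. On graphs, $\cH_F$ is a quasilinear elliptic operator with $C^1$ coefficients, and it equals $(N-1)\kappa$ on $\de\cW$. By \eqref{curv} and the strong maximum principle the graphs coincide. The contact set is therefore open and closed in $\de\cW$. Hence $\de\cW\subset\de\Omega$, and $\Omega=\cW$ by connectedness.

In the second case $n^F(y)-\kappa y$ is constant on each component of $\de\Omega$. Since $n^F$ is not constant there, $\kappa\neq0$. As $F^o(n^F)=1$, each component bounds a Wulff shape of radius $1/|\kappa|$, and $\Omega$ lies on its inner side exactly when $\kappa>0$. The conclusion follows because $\Omega$ is bounded and connected.
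\end{proof}

\subsection{The first Robin eigenvalue}
The minimum in \eqref{eig} is attained by a function that is positive in $\Omega$ \cite[Proposition 2.2]{DP}. As a minimum of affine functions of $\beta$, the eigenvalue is concave, hence continuous, in $\beta$. Moreover,
\begin{equation}\label{limits}
\lim_{\beta\to0^+}\frac{\lambda_1(\beta,\Omega)}\beta=\frac{P_F(\Omega)}{|\Omega|},\qquad
\lim_{\beta\to+\infty}\lambda_1(\beta,\Omega)=\lambda_1^D(\Omega).
\end{equation}
Indeed, normalized minimizers are bounded in $W^{1,p}(\Omega)$. They tend to a constant as $\beta\to0^+$, and their traces tend to zero as $\beta\to+\infty$. Then \eqref{limits} follows from lower semicontinuity and the compactness of the trace; see \cite[Section 3]{BD} for the Euclidean norm. This argument works for any norm and any bounded Lipschitz domain.

\section{A weighted one dimensional eigenvalue problem}\label{sec3}
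In this section $0<s<T_\kappa$, so that $\theta$ is smooth and positive on $[0,s]$. As in \eqref{limits}, $\mu_\kappa(\beta,s)$ is continuous in $\beta\in\,]0,+\infty]$, and $\mu_\kappa(\beta,s)/\beta\to1/\int_0^s\theta\,dt$ as $\beta\to0^+$.

\begin{prop}\label{oned}
For $0<\beta\le+\infty$, the function $\mu_\kappa(\beta,\cdot)$ is continuous on $]0,T_\kappa[$, strictly decreasing on its whole domain, and tends to $+\infty$ as $s\to0$.

For $0<\beta<+\infty$, let $\mu=\mu_\kappa(\beta,s)$. Then \eqref{model} has a positive minimizer $X$, unique up to a factor. The function $q=(X'/X)^{p-1}\in C^1([0,s])$ is positive on $[0,s[$ and solves
\begin{equation}\label{riccati}
q'=hq-\mu-(p-1)q^{p'},\qquad q(0)=\beta,\quad q(s)=0.
\end{equation}
Moreover, if $\Psi(t)=\big(X(t)^p\theta(t)\big)^{-1}\int_t^sX^p\theta\,d\tau$, then
\begin{equation}\label{deriv}
\lim_{\gamma\to\beta^+}\frac{\mu_\kappa(\gamma,s)-\mu_\kappa(\beta,s)}{\gamma-\beta}=\frac1{\Psi(0)}.
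\end{equation}
\end{prop}

\begin{proof}
The direct method gives a nonnegative minimizer $X\in W^{1,p}(0,s)$, which satisfies
\[
\theta(t)|X'(t)|^{p-2}X'(t)=\mu\int_t^sX^{p-1}\theta\,d\tau .
\]
Hence $X\in C^1([0,s])$, $X'>0$ on $[0,s[$ and $X'(s)=0$. Extending $X$ by a constant to a longer interval leaves the numerator of \eqref{model} unchanged and increases the denominator. This proves the strict monotonicity in $s$. The continuity and the limit as $s\to0$ follow by rescaling $[0,s]$ to $[0,1]$.

If $\beta$ is finite, then $X'(0)^{p-1}=\beta X(0)^{p-1}$. So $X(0)>0$, and \eqref{riccati} follows by differentiation. The equation in \eqref{riccati} is locally Lipschitz in $q$, so the condition $q(s)=0$ determines $q$. It therefore determines $X$ up to a factor.

Finally, let $X_\gamma$ be the minimizer with parameter $\gamma>\beta$, normalized by $\int_0^sX_\gamma^p\theta\,dt=1$. The difference quotient in \eqref{deriv} lies between $X_\gamma(0)^p$ and $X_\beta(0)^p=1/\Psi(0)$. By compactness and uniqueness, $X_\gamma\to X_\beta$ uniformly as $\gamma\to\beta^+$.
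\end{proof}

When $\kappa=0$, separation of variables in \eqref{riccati} gives $s=\int_0^\beta(\mu+(p-1)q^{p'})^{-1}dq$. This is the first formula in \eqref{explicit}. The second follows by letting $\beta\to+\infty$, since
\begin{equation}\label{fullint}
\int_0^{+\infty}\frac{dq}{\mu+(p-1)q^{p'}}=\frac{\pi_p}2\left(\frac{p-1}\mu\right)^{1/p}.
\end{equation}

We now construct the two functions on which the proof of Theorem \ref{main1} rests. Let $0<\beta<+\infty$ and $g=X'/X=q^{1/(p-1)}$. For $0\le t\le s$ define
\[
a(t)=\frac1\mu+p'\int_t^s\frac{g\Psi}{q}\,d\tau,\qquad c(t)=q(t)a(t)-\Psi(t),
\]
and set $a=1/\mu$, $c=0$ for $t>s$.

\begin{lem}\label{calib}
The functions $a$ and $c$ are of class $C^1$, with $a'\le0$, $c>0$ on $[0,s[$ and $\beta a(0)-c(0)=\Psi(0)$. Moreover, at every $t\in[0,T_\kappa[$ and for all $x,y\ge0$,
\begin{equation}\label{pointwise}
a\,y^p+a'\,xy^{p-1}-pc\,x^{p-1}y+(1-\mu a-c'+hc)\,x^p\ge0 .
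\end{equation}
\end{lem}

\begin{proof}
We have $\Psi'=-1-(pg-h)\Psi$, $\Psi(s)=q(s)=0$ and $q'(s)=-\mu$. Thus $\Psi/q\to1/\mu$ as $t\to s$. Since $g(s)=0$, it follows that $a\in C^1$ and $a'(s)=0$. On $[0,s]$, using \eqref{riccati} and $q^{p'}=gq$,
\[
c'=\big(hq-\mu-(p-1)gq\big)a-p'g\Psi+1+(pg-h)\Psi .
\]
Substituting $qa=c+\Psi$ we obtain
\begin{equation}\label{ident}
1-\mu a-c'+hc=(p-1)gc+(p'-1)g\Psi .
\end{equation}
In particular $c(s)=c'(s)=0$, so $c\in C^1$. Moreover,
\[
c'+\big((p-1)g-h\big)c=1-\mu a-(p'-1)g\Psi<0\quad\text{on }[0,s[ .
\]
Integrating backwards from $s$ gives $c>0$ on $[0,s[$. The identity at $t=0$ holds because $q(0)=\beta$.

For $t\ge s$ the left-hand side of \eqref{pointwise} is $y^p/\mu$. For $t<s$ we use \eqref{ident}, $a=(c+\Psi)/q$ and $a'=-p'g\Psi/q$ to write it as
\[
\frac cq\Big[y^p-p(gx)^{p-1}y+(p-1)(gx)^p\Big]
+\frac\Psi q\Big[y^p-p'(gx)y^{p-1}+(p'-1)(gx)^p\Big].
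\]
Both brackets are nonnegative by Young's inequality.
\end{proof}

\section{Comparison results}\label{sec4}
In this section $\Omega$ is a bounded $C^2$ domain satisfying \eqref{curv}, and it is not the exceptional Wulff shape of Theorem \ref{main1}. By Proposition \ref{rigid}, $R<T_\kappa$, and $\Theta>0$ on a set of positive measure in every neighbourhood of $\de\Omega$.

The first lemma is an integrated form of the Laplacian comparison for the distance function, as used in \cite{S,LW} and in the proof of \cite[Theorem 1.4]{DP}.

\begin{lem}\label{geom}
Let $c\in C^1([0,R])$ and $\varphi\in W^{1,1}(\Omega)$ be nonnegative. Then
\begin{equation}\label{geomineq}
c(0)\int_{\de\Omega}\varphi\,dS+\int_\Omega\Big[c(d)F(\nabla\varphi)+(c'-hc)(d)\,\varphi\Big]dx\ge\int_\Omega c(d)\,\varphi\,\Theta\,dx .
\end{equation}
\end{lem}

\begin{proof}
By density and Fatou's lemma we may take $\varphi\in C^1(\overline\Omega)$. Fix $y\in\de\Omega$ and let $f(t)=c(t)\varphi(\Phi(y,t))J(y,t)\ge0$. Since $-\nabla\varphi\cdot n^F\le F(\nabla\varphi)$, formula \eqref{Theta} gives
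\[
f'\le\big[cF(\nabla\varphi)+(c'-hc)\varphi-c\varphi\Theta\big]J .
\]
Insert this in $0\le f(\ell(y))=c(0)\varphi(y)+\int_0^{\ell(y)}f'\,dt$, integrate with respect to $dS$, and apply Theorem \ref{normal}.
\end{proof}

Next we check that the equivalent width is well defined. The bound $\sigma_\kappa\le R$ is the anisotropic version of the estimates in \cite{S,LW}.

\begin{prop}\label{welldef}
For every $\beta\in[0,+\infty]$, \eqref{sigma} has a unique solution. The function $\sigma_\kappa$ is continuous, with values in $]0,R]$.
\end{prop}

\begin{proof}
Let $0<\beta<+\infty$, let $u\ge0$ be a minimizer of \eqref{eig}, and let $q$ solve \eqref{riccati} with $s=R$. Apply \eqref{geomineq} with $c=q$ and $\varphi=u^p$. Since $pqu^{p-1}F(\nabla u)\le F(\nabla u)^p+(p-1)q^{p'}u^p$, we get
\[
0\le\beta\int_{\de\Omega}u^p\,dS+\int_\Omega F(\nabla u)^p\,dx-\mu_\kappa(\beta,R)\int_\Omega u^p\,dx .
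\]
Hence $\lambda_1(\beta,\Omega)\ge\mu_\kappa(\beta,R)$.

Put $\tilde\lambda(\beta)=(1+\beta^{-1})\lambda_1(\beta,\Omega)$ and $\tilde\mu(\beta,s)=(1+\beta^{-1})\mu_\kappa(\beta,s)$. Both extend continuously to $\beta\in[0,+\infty]$, and \eqref{sigma} reads $\tilde\mu(\beta,\sigma_\kappa(\beta))=\tilde\lambda(\beta)$ in this whole range. The function $\tilde\mu(\beta,\cdot)$ decreases continuously and strictly from $+\infty$, and $\tilde\mu(\beta,R)\le\tilde\lambda(\beta)$. This gives existence, uniqueness and $\sigma_\kappa\le R$. For $0<s_1<s_2<T_\kappa$, the condition $s_1<\sigma_\kappa(\beta)<s_2$ means $\tilde\mu(\beta,s_2)<\tilde\lambda(\beta)<\tilde\mu(\beta,s_1)$, which is open in $\beta$. So $\sigma_\kappa$ is continuous.
\end{proof}

The key estimate says that the eigenfunction has relatively less mass on the boundary than the one-dimensional eigenfunction with the same parameter and the same eigenvalue.

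\begin{prop}\label{trace}
Let $0<\beta<+\infty$, let $u$ be a positive minimizer of \eqref{eig}, and let $\Psi$ be as in Proposition \ref{oned} with $s=\sigma_\kappa(\beta)$. Then
\begin{equation}\label{traceineq}
\Psi(0)\int_{\de\Omega}u^p\,dS<\int_\Omega u^p\,dx .
\end{equation}
\end{prop}

\begin{proof}
By the choice of $s$ we have $\lambda_1(\beta,\Omega)=\mu_\kappa(\beta,s)=\mu$. Let $a,c$ be the functions of Lemma \ref{calib}. Inside integrals over $\Omega$, functions of $t$ are evaluated at $t=d(x)$.

The functional
\[
\mathcal E(\psi)=\int_\Omega F(\nabla\psi)^p\,dx+\beta\int_{\de\Omega}|\psi|^p\,dS-\mu\int_\Omega|\psi|^p\,dx
\]
is nonnegative and vanishes at $u$. Take $\psi_\eps=(1-\eps a(d))u$ with $\eps>0$ small. Since $a'\le0$ and $F(\nabla d)=1$, the triangle inequality gives
\[
F(\nabla\psi_\eps)\le(1-\eps a)F(\nabla u)-\eps a'u .
\]
Insert this in $\mathcal E(\psi_\eps)\ge0$, divide by $p\eps$, and let $\eps\to0^+$. We obtain
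\begin{equation}\label{first}
\beta a(0)\int_{\de\Omega}u^p\,dS+\int_\Omega\Big[aF(\nabla u)^p+a'uF(\nabla u)^{p-1}-\mu au^p\Big]dx\le0 .
\end{equation}
On the other hand, Lemma \ref{geom} with $\varphi=u^p$ gives
\begin{equation}\label{second}
c(0)\int_{\de\Omega}u^p\,dS+\int_\Omega\Big[pcu^{p-1}F(\nabla u)+(c'-hc)u^p\Big]dx\ge\int_\Omega cu^p\Theta\,dx .
\end{equation}
Subtract \eqref{second} from \eqref{first}. The boundary coefficient becomes $\Psi(0)$. By \eqref{pointwise} with $x=u$ and $y=F(\nabla u)$, the integrand over $\Omega$ on the left is at least $-u^p$. Therefore
\begin{equation}\label{remainder}
\int_\Omega u^p\,dx-\Psi(0)\int_{\de\Omega}u^p\,dS\ge\int_\Omega cu^p\Theta\,dx .
\end{equation}
The last integral is positive, because $cu^p>0$ in $\{0<d<s\}$ and $\Theta$ does not vanish a.e.\ there.
\end{proof}

\section{Proof of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main1}]
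If $\Omega$ is a Wulff shape of radius $1/\kappa$, then $\ell\equiv1/\kappa$ and $J=\theta$. Test functions of the form $v(d)$ give $\lambda_1(\beta,\Omega)\le\mu_\kappa(\beta,1/\kappa)$. For the opposite inequality, apply \eqref{model} to $t\mapsto\psi(\Phi(y,t))$, with $\psi$ smooth, and integrate in $y$. Also $|\Omega|=P_F(\Omega)\int_0^{1/\kappa}\theta\,dt$. Hence $\sigma_\kappa\equiv1/\kappa$.

In all other cases Section \ref{sec4} applies. Fix $0<\beta<+\infty$, let $s=\sigma_\kappa(\beta)$, and normalize the eigenfunction by $\int_\Omega u^p\,dx=1$. Using $u$ as a test function, and then \eqref{traceineq} and \eqref{deriv}, we find
\[
\lambda_1(\gamma,\Omega)\le\mu_\kappa(\beta,s)+(\gamma-\beta)\int_{\de\Omega}u^p\,dS<\mu_\kappa(\gamma,s)
\]
for all $\gamma>\beta$ close enough to $\beta$. For such $\gamma$ we thus have $\sigma_\kappa(\gamma)>\sigma_\kappa(\beta)$. Consequently, on any interval $[\beta_1,\beta_2]\subset\,]0,+\infty[$ the continuous function $\sigma_\kappa$ attains its maximum only at $\beta_2$. So $\sigma_\kappa$ is strictly increasing on $]0,+\infty[$, and by continuity on $[0,+\infty]$. Since $\mu_\kappa(\beta,\cdot)$ is strictly decreasing, \eqref{twosided} follows with strict inequalities.
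\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first inequality is \eqref{twosided} with $\kappa=0$ and $\gamma=+\infty$. The second amounts to $s_D\le s_0$. This is the inequality of Payne \cite{Pa}, in the anisotropic form of \cite{DdG}; it also follows from \eqref{old} as $\beta\to+\infty$.

To prove the optimality, consider the boxes $K_j=\,]-F(e_1),F(e_1)[\,\times\,]-j,j[^{N-1}$. A Wulff shape of radius $r$ has width $2rF(e_1)$ in the direction $e_1$, so $R_F(K_j)\le1$. Moreover $|K_j|/P_F(K_j)\to1$. Choose smooth convex domains $\Omega_j\subset K_j$ with $m_j:=|\Omega_j|/P_F(\Omega_j)\to1$. By Theorem \ref{main1},
\[
\tau m_j\le\sigma_0(\beta,\tau\Omega_j)\le\tau\qquad\text{for all }\tau>0,\ \beta\in[0,+\infty].
\]
Given $s>0$, take $\tau_j=s/\sigma_0(+\infty,\Omega_j)$, so that $\tau_j\to s$. All the domains $\tau_j\Omega_j$ have $s_D=s$, and $\lambda_1(\beta,\tau_j\Omega_j)\to\mu_0(\beta,s)$.
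\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\lambda=\lambda_1(\beta,\Omega)$. By \eqref{explicit}, \eqref{fullint} and Theorem \ref{main1},
\[
\frac{\pi_p}2\left(\frac{p-1}\lambda\right)^{1/p}=\sigma_0(\beta)+\int_\beta^{+\infty}\frac{dq}{\lambda+(p-1)q^{p'}}<s_D+\beta^{-\frac1{p-1}},
\]
which is \eqref{corest}. Along the domains $\tau_j\Omega_j$ of the previous proof, $\sigma_0(\beta)\to s_D$ and $\lambda\to\mu_0(\beta,s_D)$. For this value of $\lambda$, which is bounded in $\beta$, the integral is asymptotic to $\beta^{-1/(p-1)}$ as $\beta\to+\infty$. So the coefficient cannot be lowered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The domains are two large balls joined by a catenoidal neck. The catenoid is unstable as a minimal hypersurface, and this lowers the eigenvalue at $\beta=-1$ when $p$ is close to $1$. It nevertheless satisfies a weak stability inequality, proved by Tam and Zhou \cite{TZ}. That inequality and the boundary reduction for large negative $\beta$ in \cite{PP} suggested Step 3 below, but neither is used in the proof.

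\medskip\noindent\emph{Step 1: the domains.}
Write $x=(x',z)\in\R^5\times\R$. Let $z_*(r)=\int_1^r(\rho^8-1)^{-1/2}d\rho$, which is a bounded function, and let
\[
\cC=\{|x'|<1\}\cup\{|x'|\ge1,\ |z|>z_*(|x'|)\}.
\]
The boundary $\Sigma$ of $\cC$ is the catenoid. Fix a smooth nondecreasing function $\phi$ with $\phi=1$ on $[0,\frac12]$ and $\phi(\rho)=\rho^5$ for $\rho\ge2$. For large $j$ define $z_j$ on $[1,j^5]$ by
\[
\frac{z_j'}{\sqrt{1+z_j'^2}}=r^{-4}\phi(r/j),\qquad z_j(1)=0.
\]
The graph $z=z_j(|x'|)$ has mean curvature $r^{-4}\frac d{dr}\phi(r/j)\ge0$ with respect to the region above it. It lies on $\Sigma$ for $r\le j/2$, and it has slope $O(j^{-4})$ for $j/2\le r\le2j$. For $r\ge2j$ it lies on a sphere of radius $j^5$ with centre $x_j=(0,j^5+O(1))$.

Complete the graph with the upper half of this sphere, and reflect across $\{z=0\}$. The resulting hypersurface bounds a smooth mean convex domain $\Omega_j$, which coincides with $\cC$ in the ball $B_{j/2}=\{|x|<j/2\}$.

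\medskip\noindent\emph{Step 2: $\sigma_0(-1,\Omega_j)$ is bounded if $p$ is close to $1$.}
Let $\omega$ be the volume of the unit ball of $\R^5$. The set $\cC\cap\{|z|<z_*(r_0)\}$ is bounded by two discs of total area $2\omega r_0^5$ and by a part of $\Sigma$ of area
\[
10\,\omega\int_1^{r_0}\frac{r^8\,dr}{\sqrt{r^8-1}}=2\omega\Big(r_0\sqrt{r_0^8-1}+z_*(r_0)\Big).
\]
For large $r_0$ the second area is the greater. Approximating the indicator of this set by a function of $z$, we find a Lipschitz $v\ge0$, with bounded support in $\overline\cC$, such that $\int_\cC|\nabla v|\,dx<\int_\Sigma v\,d\cH^5$. By continuity, for $p$ close to $1$ there is $\delta>0$ with
\[
\int_\cC|\nabla v|^p\,dx-\int_\Sigma v^p\,d\cH^5\le-(p-1+\delta)\int_\cC v^p\,dx .
\]
Hence $\lambda_1(-1,\Omega_j)\le-(p-1+\delta)$ for large $j$, and \eqref{explicit} gives $\sigma_0(-1,\Omega_j)\le1/\delta$. From now on such a $p$ is fixed.

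\medskip\noindent\emph{Step 3: a vector field on $\cC$.}
Let $\beta=-b^{p-1}$ and $L=pb$. For a vector field $Z$ put
\[
G(Z)=\dive Z-\frac L{p'}\big(1-|Z|^{p'}\big).
\]
We claim that, for $b$ large, there is a bounded, locally Lipschitz field $Z$ on $\overline\cC$ with $Z\cdot\nu_\cC=1$ on $\Sigma$ and $G(Z)\le0$ a.e.\ in $\cC$. Below, $C$ denotes constants depending only on $p$.

Parametrize the meridian of $\Sigma$ by arc length as $(r(\tau),z(\tau))$, so that
\[
\dot z=r^{-4},\qquad\dot r^2=1-r^{-8},\qquad\ddot r=4r^{-9}.
\]
Let $\mathbf e=(\dot r,\dot z)$, $\mathbf n=(-\dot z,\dot r)$ and $k=r^{-5}$. In a meridian half-plane the complement of $\cC$ is convex, so $(\tau,t)\mapsto(r,z)+t\mathbf n$ gives coordinates on the layer $0\le t\le r(\tau)/2$. There $kt\le\frac12$, the distance from the axis is $r(1-kt)$, and the length element along $\mathbf e$ is $(1+4kt)\,d\tau$. Thus, for functions $A(\tau,t)$ and $V(\tau)$,
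\[
\dive(-A\mathbf n+V\mathbf e)=-\de_tA+\frac{20k^2t\,A}{(1-kt)(1+4kt)}
+\frac1{1+4kt}\Big(\dot V+\frac{4\dot r}rV-\frac{4\dot kt}{1-kt}V\Big).
\]
Choose
\[
Z_0=-(1-\eta)\mathbf n+V\mathbf e,\qquad\eta=\frac{20k^2t}L,\qquad V=-\frac{11\,\dot r}{2Lr}.
\]
Both $\eta$ and $V$ are $O(1/L)$, and $(1-kt)(1+4kt)\ge1$ in the layer. For large $L$ we therefore have $|Z_0|\le2$ and
\[
\dive Z_0\le\frac{20k^2}L+20k^2t-\frac{11}{2L}\Big(4k^2+\frac{3\dot r^2}{r^2}\Big)+\frac{Ct}{Lr^3}.
\]
By Taylor's formula,
\[
\frac L{p'}\big(1-|Z_0|^{p'}\big)\ge L\eta-\frac L2V^2-CL(\eta^2+|V|^3)
\ge20k^2t-\frac{121\,\dot r^2}{8Lr^2}-\frac{C(t^2+L^{-2})}{r^3}.
\]
Since $k^2+\dot r^2/r^2=r^{-2}$, it follows that
\[
G(Z_0)\le-\frac1L\Big(2k^2+\frac{11\,\dot r^2}{8r^2}\Big)+\frac{C(t^2+L^{-2})}{r^3}
\le-\frac1{Lr^2}+\frac{C(t^2+L^{-2})}{r^3}.
\]

Let $\chi=1-8t^3/r^3$. Set $Z=\chi Z_0$ in the layer, and $Z=0$ elsewhere, where $G(Z)<0$. In the layer $\chi^{p'}\le\chi$ and $|\nabla\chi|\le Ct^2/r^3$, so
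\begin{align*}
G(Z)&\le\chi G(Z_0)+2|\nabla\chi|-\frac L{p'}(1-\chi)\\
&\le-\frac\chi{Lr^2}-\frac L{p'}(1-\chi)+\frac{C(t^2+L^{-2})}{r^3}.
\end{align*}
Young's inequality gives $Ct^2\le\frac{4L}{p'}t^3+C'L^{-2}$, with $C'=C'(p)$. As $r\ge1$, for large $L$ we conclude that
\[
G(Z)\le-\frac\chi{Lr^2}-\frac L{2p'}(1-\chi)+\frac{C+C'}{L^2r^3}\le-\frac1{Lr^2}+\frac{C+C'}{L^2r^3}\le0 .
\]
On $\Sigma$ we have $\eta=0$, $\chi=1$ and $\nu_\cC=-\mathbf n$, so $Z\cdot\nu_\cC=1$. The claim is proved. Fix such a $b>1$.

\medskip\noindent\emph{Step 4: $\sigma_0(\beta,\Omega_j)\to+\infty$.}
Let $Y_j(x)=j^{-5}(x\mp x_j)$ for $\pm z>0$. By Step 1, as $j\to+\infty$ we have $\dive Y_j=o(1)$ and $|Y_j|\le1+o(1)$ uniformly in $\Omega_j\setminus\{z=0\}$. Also, $Y_j\cdot\nu_{\Omega_j}\ge1-o(1)$ uniformly on $\de\Omega_j\setminus B_{j/4}$.

Take a cut-off function $0\le\zeta_j\le1$, equal to $1$ on $B_{j/4}$ and supported in $B_{j/2}$, with $|\nabla\zeta_j|\le C/j$. Since $\overline\Omega_j\cap\{z=0\}$ is the closed unit disc, the field $Z_j=\zeta_jZ+(1-\zeta_j)Y_j$ is Lipschitz on $\overline\Omega_j$. By the convexity of $|\cdot|^{p'}$,
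\[
G(Z_j)\le\zeta_jG(Z)+(1-\zeta_j)G(Y_j)+C|\nabla\zeta_j|\le o(1).
\]
The fields $Z_j$ are uniformly bounded. Multiplying them by constants tending to $1$, we keep $G(Z_j)\le o(1)$ and obtain $Z_j\cdot\nu_{\Omega_j}\ge1$ on $\de\Omega_j$. For $\psi\in W^{1,p}(\Omega_j)$, the divergence theorem and Young's inequality now give
\begin{align*}
b^{p-1}\int_{\de\Omega_j}|\psi|^p\,d\cH^5&\le b^{p-1}\int_{\Omega_j}\dive(|\psi|^pZ_j)\,dx\\
&\le\int_{\Omega_j}|\nabla\psi|^p\,dx+\int_{\Omega_j}\big[(p-1)b^p+b^{p-1}G(Z_j)\big]|\psi|^p\,dx .
\end{align*}
Hence $\lambda_1(\beta,\Omega_j)\ge-(p-1)|\beta|^{p'}-o(1)$. Since also $\lambda_1(\beta,\Omega_j)<-(p-1)|\beta|^{p'}$, the integral in \eqref{explicit} tends to $+\infty$. By Step 2, any $\Omega_j$ with $j$ large has the required property.
\end{proof}

We conclude by discussing the assumptions on $F$ and $\Omega$. For convex domains no smoothness is needed.

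\begin{prop}\label{convex}
Let $F$ be any norm and let $\Omega$ be any bounded convex domain. Then $\sigma_0$ is nondecreasing on $[0,+\infty]$. In particular, $\lambda_1(\beta,\Omega)\ge\mu_0(\beta,s_D)$ for all $\beta>0$.
\end{prop}

\begin{proof}
Approximate $F$ from above by norms $F_j$ as in Section \ref{sec2}, and $\Omega$ from inside by smooth convex domains $\Omega_j$. The corresponding distance functions are at most $d$ and converge to $d$ locally uniformly. The measures $F_j(\nu_{\Omega_j})\,d\cH^{N-1}$ on $\de\Omega_j$ converge weakly to $dS$, by the convergence of the perimeters and Reshetnyak's continuity theorem. So \eqref{geomineq}, with $\kappa=0$ and right-hand side $0$, passes to the limit for $\varphi\in C^1(\overline\Omega)$. By density it holds for all nonnegative $\varphi\in W^{1,1}(\Omega)$. Equivalently, \eqref{geomineq} holds for every $\kappa\le0$ with $\Theta=-h(d)$.

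The proofs of Proposition \ref{welldef} and of \eqref{remainder} use only this inequality, a nonnegative minimizer $u$, and $F(\nabla d)\le1$. Let $\kappa<0$, so that $\Theta>0$. Then either the right-hand side of \eqref{remainder} is positive, or $u$ vanishes near $\de\Omega$. In both cases \eqref{traceineq} holds, and $\sigma_\kappa$ is increasing as in the proof of Theorem \ref{main1}. As $\kappa\to0^-$ we have $\mu_\kappa\to\mu_0$ pointwise, and hence $\sigma_\kappa\to\sigma_0$.
\end{proof}

\begin{rem}
The dependence on $\kappa$ cannot be removed from \eqref{twosided}, even for the Laplacian. Remove from the unit ball of $\R^3$ a number $m$ of evenly spaced balls of radius $m^{-2/3}$. As $m\to+\infty$, the ratio between perimeter and volume stays bounded, while the Dirichlet eigenvalue diverges \cite{RT}. After a dilation we obtain smooth domains with $\lambda_1^D(\Omega)=1$ and $\lambda_1(\beta,\Omega)\le\beta P_F(\Omega)/|\Omega|\to0$.
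\end{rem}

\end{document}
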